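\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=2.3cm,bottom=2.3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hCC}{\widehat{\mathbb{C}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tQ}{\widetilde{Q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{\scshape Projectable Newton maps:\\ A direct route to wandering domains}
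\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Florido and Fagella determined the entire functions with zeros whose Newton map is semiconjugate, by the exponential, to a map defined at $0$ and $\infty$. They deduced that wandering domains can coexist with the basins of the roots. We give short proofs of both results in full generality. The classification follows from the behavior of the Newton map near one pole and a partial fraction expansion. The Baker and wandering domains are then found in the plane itself, with no lifting theorem for Fatou sets, no classification of periodic components and no information on singular values. Independently, we obtain their criterion for a projection to be of finite type from one observation on covering maps.
\end{abstract}

\section{Introduction}

Let $f:\CC\to\hCC$ be a transcendental meromorphic function. Its \textit{Fatou set} $\cF(f)$ consists of the points near which all the iterates $f^n$ are defined and form a normal family (see \cite{Ber93} for background). Each component $U$ of $\cF(f)$ is sent by $f^n$ into a component $U_n$. We call $U$ a \textit{wandering domain} when the $U_n$ are pairwise distinct, and we call it \textit{escaping} when $f^n\to\infty$ on $U$. An escaping component with $U_1=U$ is an \textit{invariant Baker domain}.

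For the \textit{Newton map} $N_F(z):=z-F(z)/F'(z)$ of a non-constant entire function $F$, components of either kind are open sets of starting points from which no root is found. Buff and R\"uckert \cite{BR} gave explicit Newton maps with wandering domains for functions without zeros. Florido and Fagella \cite{FF} did so for functions with zeros, as the outcome of a general study of the class below. The four lettered statements of this introduction are theirs: they are Theorems A, B, C and Corollary 5.2 in the arXiv version of \cite{FF}, whose numbering we follow. Our contribution lies in the proofs. The main result is Theorem~\ref{thm:C}, together with its Corollary~\ref{cor:D}, and we prove both without using the first two theorems. We write $\exp_\tau(z):=e^{2\pi iz/\tau}$ and $\CC^*:=\CC\setminus\{0\}$.

\begin{definition}[Projectable functions]
A transcendental meromorphic function $f$ is \textit{projectable} via $\exp_\tau$ if $\exp_\tau\circ f=g\circ\exp_\tau$ away from the poles of $f$, for some function $g$ called its \textit{projection}.
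\end{definition}

\begin{mainthm}[Form of projectable functions]\label{thm:A}
A meromorphic function $f$ is projectable via $\exp_1$ if and only if it is not affine and $f(z+1)=f(z)+\ell$ for some $\ell\in\ZZ$. In that case
\begin{equation}\label{eq:form}
 f(z)=\ell z+\Phi(e^{2\pi iz})
\end{equation}
for a unique meromorphic function $\Phi$ in $\CC^*$, which is non-constant. Given $\tau,\eta\in\CC$ with $\Im\tau>0$, such an $f$ satisfies $f(z+\tau)=f(z)+\eta$ (and is then called doubly pseudoperiodic) exactly when
\begin{equation}\label{eq:double}
 \Phi(e^{2\pi iz})=\frac{\ell\tau-\eta}{2\pi i}\big(\zeta(z)-2\zeta(\tfrac12)z\big)+E(z),
\end{equation}
with $\zeta$ the Weierstrass zeta function of $\ZZ+\tau\ZZ$ and $E$ a function with periods $1$ and $\tau$. If moreover $\eta\in\tau\ZZ$, then $f$ is projectable via $\exp_\tau$ as well.
\end{mainthm}

The projection of \eqref{eq:form} is $g(w)=w^\ell e^{2\pi i\Phi(w)}$. We regard each $\varphi\in\{f,\Phi,g\}$ as defined on the largest open subset of $\hCC$ to which it extends meromorphically. The complement $\mathcal E(\varphi)$ of this set is compact and countable, and its points are the \textit{essential singularities}. An \textit{asymptotic value} is a limit of $\varphi$ along a path ending at one of them. The \textit{singular set} $\cS(\varphi)$ is the closure in $\hCC$ of the set of critical and asymptotic values, and $\varphi$ is of \textit{finite type} if $\cS(\varphi)$ is finite.

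\begin{mainthm}[Projections of finite type]\label{thm:B}
Let $f$ be projectable, written as in \eqref{eq:form}, with projection $g$. Put $\Sigma:=\cS(f)\cap\CC$ if $\ell\ne0$, and $\Sigma:=\cS(\Phi)\cap\CC$ if $\ell=0$. Then $g$ is of finite type precisely in the following two cases.
\begin{enumerate}[label=(\roman*)]
\item $\ell\neq0$, the strip $S:=\{-|\ell|/2<\Re z\le|\ell|/2\}$ contains finitely many points of $\Sigma$, and $\eta\in\QQ$ if $f$ is doubly pseudoperiodic.
\item $\ell=0$ and $\exp_1(\Sigma)$ is finite.
\end{enumerate}
In both cases, and in fact whenever $\ell\ne0$, we have $\cS(g)\cap\CC^*=\exp_1(\Sigma)$. Each $v\in\{0,\infty\}$ is always an asymptotic value of $g$. It is a critical value if and only if $|\ell|\ge2$ and $\Phi$ is defined and finite at the point that $w\mapsto w^\ell$ sends to $v$; this never happens for doubly pseudoperiodic $f$.
\end{mainthm}

The proof in \cite[\S3]{FF} follows critical points and asymptotic paths through the exponential separately. We compare the \emph{regular} values instead, which treats all singularities over $\CC^*$ at once.

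The projection is defined at both $0$ and $\infty$ exactly for the following maps (see Lemma~\ref{lem:domain}).

\begin{definition}[Class $\mathbf R_\ell$]
For $\ell\in\ZZ$, we write $f\in\mathbf R_\ell$ if $f(z)=\ell z+R(e^{2\pi iz})$ for a non-constant rational function $R$ that is finite at $0$ and at $\infty$.
\end{definition}

\begin{mainthm}[Newton maps in class $\mathbf R_\ell$]\label{thm:C}
Let $F\not\equiv0$ be an entire function with at least one zero, and let $\ell\in\ZZ$. Then $N_F\in\mathbf R_\ell$ if and only if $\ell=1$ and
\begin{equation}\label{eq:F}
 F(z)=e^{\Lambda z}\,w^{m_0}P(w)\,e^{Q(w)+\tQ(1/w)},\qquad w=e^{2\pi iz},
\end{equation}
for some $\Lambda\in\CC$, $m_0\in\ZZ$ and polynomials $P,Q,\tQ$ such that $P(0)\ne0$, $\deg P\ge1$, and
\begin{equation}\label{eq:cond}
 \Lambda\ne-2\pi i(m_0+\deg P)\ \text{ if $Q$ is constant},\qquad
 \Lambda\ne-2\pi im_0\ \text{ if $\tQ$ is constant}.
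\end{equation}
\end{mainthm}

To obtain $\ell=1$, Florido and Fagella take an invariant curve to $\infty$ in the immediate basin of a root, supplied by Mayer and Schleicher \cite{MS}, and discuss the ways in which it can leave the plane. They then solve a difference equation for $F$, factor the solution, and show that the entire functions in the exponent are polynomials. Our argument uses no iteration. If $\ell\neq1$, the translates of a pole have repelling fixed points nearby, and a Newton map has none. Once $\ell=1$, formula \eqref{eq:F} is the integral of a partial fraction expansion.

Recall that a periodic point is \textit{attracting} if its multiplier $\mu$ satisfies $|\mu|<1$, \textit{parabolic} if $\mu$ is a root of unity, and of \textit{Siegel type} if the return map is conformally conjugate near it to an irrational rotation.

\begin{maincor}[Coexistence]\label{cor:D}
Let $N=N_F\in\mathbf R_1$ be as in Theorem~\ref{thm:C}, with projection $g$, and put $\lambda:=\Lambda+\pi i(2m_0+\deg P)$. Then $N$ has infinitely many invariant attracting basins. Moreover:
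\begin{enumerate}[label=(\roman*)]
\item If $Q$ or $\tQ$ is non-constant, or if both are constant and $|\Im\lambda|>\pi\deg P$, then $N$ has a simply connected invariant Baker domain.
\item Suppose that $N^p(z^*)=z^*+\sigma$ with $p\ge1$ and $\sigma\in\ZZ\setminus\{0\}$, and that the periodic point $e^{2\pi iz^*}$ of $g$ is attracting, parabolic or of Siegel type. Then $N$ has a simply connected escaping wandering domain.
\end{enumerate}
\end{maincor}

In \cite{FF} this is derived from a lifting theorem for periodic components \cite[Thm.~4.6]{FF}. That route requires the singular values of $g$, the theorem of Bergweiler and Zheng relating the Fatou sets of $N$ and $g$ \cite{Ber95,Zheng}, the classification of periodic components, and the absence of Baker domains for maps of finite type \cite{BDH}. We need none of these, and we do not reprove the lifting theorem. Since $N$ has poles, its Fatou set is simply the interior of the set where iteration never stops, and this lets us apply Herman's idea \cite{Herman} directly in the $z$-plane. Our tools are Montel's theorem, the Schwarz lemma on a universal cover, and the existence of attracting petals \cite[\S10]{Milnor}. For the words ``simply connected'', and only for them, we rely as \cite{FF} does on a theorem of Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{BFJK}: \textit{every Fatou component of the Newton map of an entire function is simply connected.}

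\textbf{Outline of the paper.} Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:A} and \S\ref{sec:B}. The remaining two sections can be read on their own. In \S\ref{sec:C} we prove Theorem~\ref{thm:C}. In \S\ref{sec:D} we prove Corollary~\ref{cor:D} and exhibit open sets of parameters for which Newton's method for $e^{\lambda z}\sin\pi z$ has wandering domains.

\section{Pseudoperiodicity and Proof of Thm.~\ref{thm:A}}\label{sec:A}

The following argument is essentially that of \cite[\S2]{FF}, and is included for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The function $\exp_\tau\circ f$ factors through $\exp_\tau$ if and only if it has period $\tau$. By continuity, this means that $f(z+\tau)-f(z)$ is a constant in $\tau\ZZ$. In that case $f'$ is periodic, so $f$ is either affine or transcendental. This proves the first and last assertions. The function $f(z)-\ell z$ is non-constant and $1$-periodic, so it factors uniquely through $\exp_1$, which gives \eqref{eq:form}.

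The function $Z(z):=\zeta(z)-2\zeta(\frac12)z$ has period $1$, and Legendre's relation \cite[Ch.~7]{Ahlfors} says that $Z(z+\tau)=Z(z)-2\pi i$. If we define $E$ by \eqref{eq:double}, then $E$ has period $1$ and
\[
 E(z+\tau)-E(z)=f(z+\tau)-f(z)-\eta.
\]
The remaining equivalence follows.
\end{proof}

\section{Regular values and Proof of Thm.~\ref{thm:B}}\label{sec:B}

We use two classical facts, going back to Iversen \cite{Iversen}, about a non-constant function $\varphi$ meromorphic outside a compact countable set. For the first one in this generality, see \cite[\S2.6]{Jove}.
\begin{enumerate}[label=(\alph*)]
\item A simply connected domain $D$ is disjoint from $\cS(\varphi)$ if and only if $\varphi$ maps every component of $\varphi^{-1}(D)$ conformally onto $D$.
\item If $\varphi$ is holomorphic in a punctured neighborhood of an essential singularity, then $\varphi\to\infty$ along some path ending at that singularity.
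\end{enumerate}
Throughout this section $f,\Phi,g$ and $\Sigma$ are as in Theorem~\ref{thm:B}.

\begin{lemma}[Domain of the projection]\label{lem:domain}
The map $g$ is defined at $w_0\in\hCC$ if and only if $\Phi$ is defined and finite at $w_0$. In particular, $g$ has no zeros or poles in $\CC^*$.
\end{lemma}

\begin{proof}
Sufficiency is clear from $g=w^\ell e^{2\pi i\Phi}$. If $g$ is meromorphic at $w_0$, then the form $2\pi i\,d\Phi=dg/g-\ell\,dw/w$ has at most a simple pole there. An exact form has no residue, so $d\Phi$, and hence $\Phi$, is holomorphic at $w_0$.
\end{proof}

\begin{lemma}[Regular values]\label{lem:regular}
The set $\cS(g)\cap\CC^*$ is the closure of $\exp_1(\Sigma)$ in $\CC^*$.
\end{lemma}

\begin{proof}
Let $D\subset\CC^*$ be a disk, and let $D_k$, $k\in\ZZ$, be the components of $\exp_1^{-1}(D)$. Each of them is mapped conformally onto $D$. It suffices to show that $D$ misses $\cS(g)$ if and only if every $D_k$ misses $\Sigma$.

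If $\ell=0$, then $g=\exp_1\circ\,\Phi$, and the components of $g^{-1}(D)$ are those of the sets $\Phi^{-1}(D_k)$. The claim follows from (a).

If $\ell\ne0$, then $g^{-1}(D)\subset\CC^*$, and its preimage under $\exp_1$ is $\bigcup_kf^{-1}(D_k)$. So $\exp_1$ maps each component $U$ of this union onto a component $V$ of $g^{-1}(D)$ as a covering, and every $V$ occurs. If $f:U\to D_k$ is conformal, so is $g\circ\exp_1:U\to D$. Then $\exp_1$ is injective on $U$, and $g:V\to D$ is conformal. Conversely, if $g:V\to D$ is conformal, then $V$ is simply connected. So the covering $U\to V$ is conformal, and hence so is $f:U\to D_k$. Again (a) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:regular}, $g$ is of finite type if and only if $\exp_1(\Sigma)$ is finite, and then $\cS(g)\cap\CC^*=\exp_1(\Sigma)$. If $\ell\ne0$, the relation $f(z+1)=f(z)+\ell$ gives $\Sigma+\ell=\Sigma$. Thus $\Sigma+\ZZ$ is a finite union of closed sets, and $\exp_1(\Sigma)$ is always closed in $\CC^*$. Also $\exp_1(\Sigma)=\exp_1(\Sigma\cap S)$, which is finite exactly when $\Sigma\cap S$ is, because $\exp_1$ is $|\ell|$-to-one on $S$.

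If $f$ is doubly pseudoperiodic, then $f'$ is a non-constant elliptic function, so it has a zero $c$ and a pole $b$. The critical values $f(c)+m\eta$, $m\in\ZZ$, have a finite image under $\exp_1$ only if $\eta\in\QQ$. This completes the criterion (i)--(ii). The poles $\exp_1(b+m\tau)$ of $\Phi$ accumulate at $0$ and $\infty$, so $\Phi$ is then defined at neither point.

By Lemma~\ref{lem:domain}, $g$ can take a value $v\in\{0,\infty\}$ only at a point of $\{0,\infty\}$ where $\Phi$ is holomorphic. There $g$ is $w^\ell$ times a non-vanishing holomorphic function, which gives the assertion on critical values. Finally, $\mathcal E(g)\ne\emptyset$, since otherwise $\Phi$ would be holomorphic on $\hCC$. Being compact and countable, $\mathcal E(g)$ has an isolated point. Applying (b) there to $g$ and $1/g$ shows that $\infty$ and $0$ are asymptotic values.
\end{proof}

\section{Poles, residues and Proof of Thm.~\ref{thm:C}}\label{sec:C}

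It is a familiar feature of meromorphic maps that poles give rise to repelling cycles; see \cite[\S3.4]{Ber93} and, for the tangent family, \cite[\S6.2]{KK}. In our setting an elementary version of this phenomenon produces fixed points.

\begin{lemma}[Fixed points near poles]\label{lem:pole}
Let $f$ be meromorphic in $\CC$ with at least one pole, and suppose that $f(z+1)=f(z)+\ell$ with $\ell\ne1$. Then $f$ has a sequence of fixed points whose multipliers tend to $\infty$.
\end{lemma}

\begin{proof}
Let $b$ be a pole. The function $f(z)-z$ maps every neighborhood of $b$ onto a neighborhood of $\infty$. So, for the large integers $k$, there are points $z_k\to b$ with $f(z_k)-z_k=(1-\ell)k$. Then
\[
 f(z_k+k)=f(z_k)+\ell k=z_k+k,\qquad f'(z_k+k)=f'(z_k)\to\infty.\qedhere
\]
\end{proof}

Next we recover $F$ from the residues of $F'/F=1/(z-N_F(z))$, as R\"uckert and Schleicher do for general Newton maps \cite[Prop.~2.8]{RS}.

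\begin{lemma}[Logarithmic derivative]\label{lem:log}
An entire function $F\not\equiv0$ has the form \eqref{eq:F}, with polynomials $P,Q,\tQ$ and $P(0)\ne0$, if and only if $F'/F=T\circ\exp_1$ for a rational function $T$. In that case
\begin{equation}\label{eq:T}
 T(w)=\Lambda+2\pi i\left(m_0+\frac{wP'(w)}{P(w)}+wQ'(w)-\frac{\tQ'(1/w)}{w}\right).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:F} gives \eqref{eq:T}. Conversely, let $F'/F=T\circ\exp_1$ with $T$ rational. The form $T(w)\,dw/(2\pi iw)$ pulls back to $dF/F$ under the locally conformal map $\exp_1$. Hence its poles $A_1,\dots,A_M$ in $\CC^*$ are simple, and their residues $m_1,\dots,m_M$ are positive integers. Subtracting the principal parts at these poles leaves a Laurent polynomial, in which every term but that in $1/w$ has a rational primitive. Thus
\[
 \frac{T(w)}{2\pi iw}=\sum_{j=1}^M\frac{m_j}{w-A_j}+\frac{\Lambda}{2\pi iw}+\frac{d}{dw}\Big(Q(w)+\tQ(1/w)\Big)
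\]
for some $\Lambda\in\CC$ and polynomials $Q,\tQ$. This is \eqref{eq:T} with $m_0=0$ and $P(w)=\prod_{j=1}^M(w-A_j)^{m_j}$. So the two sides of \eqref{eq:F} have the same logarithmic derivative, and they agree after multiplying $P$ by a non-zero constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The fixed points of $N_F$ are the zeros of $F$, and a zero of order $m$ has multiplier $1-1/m\in[0,1)$. Every map in $\mathbf R_\ell$ has a pole, because $R$ must take the value $\infty$ in $\CC^*$. By Lemma~\ref{lem:pole}, $N_F\in\mathbf R_\ell$ is therefore possible only for $\ell=1$.

Setting $T=-1/R$, we see that $N_F\in\mathbf R_1$ if and only if $F'/F=T\circ\exp_1$ for a rational function $T$ that vanishes at neither $0$ nor $\infty$. Here $T$ is automatically non-constant, since $F'/F$ has a pole. By Lemma~\ref{lem:log}, a rational $T$ exists if and only if $F$ has the form \eqref{eq:F}, where $\deg P\ge1$ because $F$ has a zero. Finally, \eqref{eq:T} gives
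\begin{equation}\label{eq:ends}
\begin{aligned}
 T(\infty)&=\Lambda+2\pi i(m_0+\deg P)&&\text{if $Q$ is constant},&\quad T(\infty)&=\infty\ \text{ otherwise},\\
 T(0)&=\Lambda+2\pi im_0&&\text{if $\tQ$ is constant},&\quad T(0)&=\infty\ \text{ otherwise}.
\end{aligned}
\end{equation}
These two values are non-zero exactly when \eqref{eq:cond} holds.
\end{proof}

\section{Escaping components and Proof of Cor.~\ref{cor:D}}\label{sec:D}

In this section $f(z)=z+R(e^{2\pi iz})$ is any map in $\mathbf R_1$. It commutes with integer translations and has infinitely many poles. Let $\Omega$ be the interior of the set of points of $\CC$ whose orbit contains no pole. Then $f(\Omega)\subset\Omega$ and $\Omega+1=\Omega$. Since $\Omega$ omits the poles, Montel's theorem shows that the holomorphic maps from a domain into $\Omega$ form a normal family. In particular $\Omega=\cF(f)$, as is well known \cite[\S2.1]{Ber93}. By the identity theorem, we also get the following principle.
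\begin{itemize}
\item[$(*)$] If holomorphic maps from a domain $U$ into $\cF(f)$ converge to a constant in $\hCC$ on a non-empty open subset of $U$, then they converge to it locally uniformly on $U$.
\end{itemize}

\subsection{Baker and wandering domains}

\begin{proposition}[Baker domains]\label{prop:baker}
The map $f$ has an invariant Baker domain if any one of the following holds: $\Im R(0)>0$, $R(0)=0$, $\Im R(\infty)<0$, $R(\infty)=0$.
\end{proposition}

\begin{proof}
Conjugation by $z\mapsto-z$ replaces $R(w)$ by $-R(1/w)$, so we need only consider the conditions at $0$. It is enough to find a domain $D\subset\CC$ with $f(D)\subset D$ on which $f^n\to\infty$. Indeed, $D$ then lies in an invariant Fatou component, which is escaping by $(*)$. If $\Im R(0)>0$, the half-plane $\{\Im z>M\}$ will do for large $M$, since $\Im f(z)>\Im z+\frac12\Im R(0)$ there.

If $R(0)=0$, write $R(w)=aw^d+O(w^{d+1})$ with $a\ne0$ and $d\ge1$. We use the standard coordinate at a parabolic point \cite[\S10]{Milnor}, namely $u(z):=-1/(2\pi i\,d\,a\,w^d)$ with $w=e^{2\pi iz}$. It satisfies
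\[
 u(f(z))=u(z)\,e^{-2\pi i\,d\,R(w)}=u(z)+1+O(w)\qquad\text{as }w\to0.
\]
The set $\{\Re u>0\}$ consists of vertical strips separated by gaps of width $1/(2d)$, and $u$ maps each strip conformally onto the right half-plane. Let $D$ be the part of one strip where $\Re u>M$. For large $M$, the variable $w$ is uniformly small on $D$, so that
\[
 \Re u(f(z))>\Re u(z)+\tfrac12\qquad\text{and}\qquad|f(z)-z|<\tfrac1{2d}\qquad\text{for }z\in D.
\]
By the second inequality $f(z)$ cannot lie in another strip. By the first, $f(D)\subset D$ and $u\circ f^n\to\infty$ on $D$. Hence $f^n\to\infty$ on $D$.
\end{proof}

For wandering domains we compare an iterate of $f$ with one of its integer translates, following Herman and Baker \cite{Herman,Baker}; see also \cite[\S4.5]{Ber93}. The Siegel case is an instance of the classical fact that a Fatou component cannot contain two fixed points (see \cite[\S3.3]{Ber93}).

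\begin{proposition}[Wandering domains]\label{prop:wander}
Let $p\ge1$ and $\sigma\in\ZZ\setminus\{0\}$. If $h:=f^p-\sigma$ has a fixed point $z^*\in\CC$ that is attracting, parabolic or of Siegel type, then $f$ has an escaping wandering domain.
\end{proposition}

\begin{proof}
Put $\mu:=h'(z^*)$. Since $h^q=f^{qp}-q\sigma$, we may assume in the parabolic case that $\mu=1$. Note that $h$ is not the identity near $z^*$. Otherwise $f$ would be injective outside a countable set, whereas it takes all large values near each of its poles.

Take a closed disk about $z^*$ on which $f,\dots,f^p$ are holomorphic. It contains a domain $D$ with $h(D)\subset D$: a smaller disk, an attracting petal or a linearization disk, according to the case. In the first two cases $h^n\to z^*$ on $D$, and in the third $z^*\in D$. On $D$ we have
\[
 f^{np+j}=f^j\circ h^n+n\sigma\qquad(n\ge0,\ 0\le j<p),
\]
and the first term on the right is uniformly bounded. So $D$ lies in a Fatou component $U$, which is escaping by $(*)$. As $h$ maps $\cF(f)$ into itself and $D$ into $D$, we get $h(U)\subset U$, that is, $f^{np}(U)\subset U+n\sigma$. The integer translates of $U$ are Fatou components. If they are pairwise distinct, then $U$ visits infinitely many components and is wandering.

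Suppose instead that $U+k=U$ for an integer $k\neq0$. In the attracting and parabolic cases, $h^n\to z^*$ on $U$ by $(*)$. For $z\in U$ this gives $k=h^n(z+k)-h^n(z)\to0$, a contradiction.

In the Siegel case, $z^*+k$ is a second fixed point of $h$ in $U$. Let $\psi:\DD\to U$ be a universal covering by the unit disk with $\psi(0)=z^*$. The lift of $h$ that fixes $0$ has derivative $\mu$ there, so it is $t\mapsto\mu t$ by the Schwarz lemma. Choose $t\ne0$ with $\psi(t)=z^*+k$. Then $\psi(\mu^nt)=z^*+k$ for all $n\geq0$, and the points $\mu^nt$ are dense in a circle. So $\psi$ is constant, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
If $F(z_0)=0$, the points $z_0+k$, $k\in\ZZ$, are attracting fixed points of $N$, each with its own basin.

For (i), recall that $R=-1/T$. If $Q$ or $\tQ$ is non-constant, then $R(\infty)=0$ or $R(0)=0$ by \eqref{eq:ends}. If both are constant, then
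\[
 R(0)=\frac{-1}{\lambda-\pi i\deg P},\qquad R(\infty)=\frac{-1}{\lambda+\pi i\deg P}.
\]
So $\Im R(0)>0$ when $\Im\lambda>\pi\deg P$, and $\Im R(\infty)<0$ when $\Im\lambda<-\pi\deg P$. In all cases Proposition~\ref{prop:baker} applies.

For (ii), the map $\exp_1$ conjugates $N^p-\sigma$ near $z^*$ to $g^p$ near $e^{2\pi iz^*}$, so Proposition~\ref{prop:wander} applies. The components obtained in (i) and (ii) are simply connected by \cite{BFJK}.
\end{proof}

\subsection{The pseudotrigonometric family}

We conclude by checking the hypotheses for the family studied in \cite[\S5.2]{FF}.

\begin{example}[Wandering domains next to the basins of the roots]
Let $F_\lambda(z)=e^{\lambda z}\sin\pi z$ with $\lambda\ne\pm\pi i$. It has the form \eqref{eq:F} with $\Lambda=\lambda-\pi i$, $m_0=0$, $P(w)=(w-1)/(2i)$ and $Q=\tQ=0$, and \eqref{eq:cond} holds. By Corollary~\ref{cor:D}(i), its Newton map $N_\lambda$ has a Baker domain whenever $|\Im\lambda|>\pi$.

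The logarithmic derivative $L(z)=\lambda+\pi\cot\pi z$ of $F_\lambda$ satisfies $L'=-\pi^2-(L-\lambda)^2$, and $N_\lambda(z)=z-1/L(z)$. Fix $\sigma\in\ZZ\setminus\{0\}$. At a solution $z^*$ of $L(z^*)=-1/\sigma$ we have
\[
 N_\lambda(z^*)=z^*+\sigma,\qquad
 N_\lambda'(z^*)=1-\pi^2\sigma^2-(1+\lambda\sigma)^2=:\mu_\sigma(\lambda).
\]
Since the cotangent omits only $\pm i$, a solution exists unless $\mu_\sigma(\lambda)=1$. The open set $\{\lambda:|\mu_\sigma(\lambda)|<1\}$ contains the points $-1/\sigma\pm i\sqrt{\pi^2-1/\sigma^2}$, where $\mu_\sigma$ vanishes. It avoids $\pm\pi i$, where $|\mu_\sigma|=2\pi|\sigma|$. By Corollary~\ref{cor:D}(ii), for every $\lambda$ in this set $N_\lambda$ has an escaping wandering domain in addition to the basins of the integers.
\end{example}

\end{document}
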